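\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\msbar}{\overline{\rm MS}}
\newcommand{\VA}{\langle A^2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cN}{{\cal N}}

\title{The dimension-two gluon condensate and the ghost-gluon vertex\\ at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wilson coefficient of the condensate $\VA$ in the Landau-gauge ghost-gluon vertex is computed at one loop. The result is given in closed form in the $\msbar$ scheme, for arbitrary non-exceptional Euclidean momenta and any number of colours and massless flavours. It fixes the leading power correction to the transverse form factor with next-to-leading logarithmic accuracy. At the symmetric point, for SU(3), the known tree-level coefficient is multiplied by $1+(3.29-0.13N_f)\,\alpha_s/\pi$. We also obtain the correction to the symmetric ghost-gluon coupling and the behaviour of the coefficient on the approach to Taylor kinematics.
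\end{abstract}

\section{Introduction}

The ghost-gluon vertex enters the Dyson-Schwinger equation of the ghost propagator and defines several of the running couplings used in Landau-gauge QCD. It has been studied on the lattice~\cite{CMM,Brito}, in perturbation theory~\cite{DOT,CR,Gracey14}, and in the Curci-Ferrari and Gribov-Zwanziger frameworks~\cite{Gracey12,CF,RGZ}. For an incoming ghost $k$, an outgoing ghost $q$ and a gluon $p=q-k$, the Euclidean vertex is
\begin{equation}
\Gamma^{ABC}_\mu=ig f^{ABC}\left[q_\mu H_1(q,k)+p_\mu H_2(q,k)\right].
\end{equation}
Only the transverse form factor $H_1$ appears in the three-point Green function. By Taylor's theorem~\cite{Taylor} it needs no renormalization.

At large momenta, the leading power correction in the operator product expansion (OPE) of $H_1$ comes from $\VA$. We write it as
\begin{equation}\label{ope}
H_1=H_1^{\rm pert}\left\{1+\chi\left[s_0+h\,(N_C\,s_1+N_f\,s_f)+O(h^2)\right]+\dots\right\},
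\end{equation}
where the dots stand for higher-dimensional operators and
\begin{equation}
\chi=\frac{N_C\,g^2\VA}{4(N_C^2-1)},\qquad h=\frac{\alpha_s}{4\pi}.
\end{equation}
Boucaud, Dudal, Leroy, P\`ene and Rodr\'iguez-Quintero~\cite{BDLPR,RQ} found
\begin{equation}\label{s0}
s_0=\frac{q\cdot k}{2q^2k^2}+\frac{q\cdot p}{q^2p^2}-\frac{k\cdot p}{k^2p^2}
\end{equation}
and compared it successfully with SU(2) lattice data. A model built on this result~\cite{DOR} is still used to fit recent SU(3) data~\cite{Brito}.

To our knowledge, the calculation has not been taken beyond tree level. The renormalization group supplies leading logarithms, as was done for the three-gluon vertex in~\cite{Boucaud01}, but it does not supply $s_1$ or $s_f$. The loop calculations of~\cite{Gracey12,CF,RGZ} give the dependence on the mass parameters of modified actions, which is a different quantity. For the propagators, by contrast, Chetyrkin and Maier computed the coefficients of $A^2$ to three loops and found large corrections~\cite{CM}. A test of whether one condensate describes both propagators and vertex therefore requires at least the one-loop term of \eqref{ope}.

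That term is computed here, for all non-exceptional momenta. The result is Eqs.~\eqref{res1}--\eqref{res2}. As in~\cite{BDLPR,CM}, the OPE itself is taken for granted, and the task is the perturbative calculation of its coefficient. Section~2 sets up the Feynman rules and tests them on the ghost propagator, Section~3 contains the calculation, and Section~4 treats particular kinematics.

\section{The OPE for the propagators and $\VA$}

\subsection{The soft field as a momentum shift}

We work in $d=4-2\eps$ dimensions with massless quarks and use the method of projectors~\cite{GLT}. Loop corrections to the matrix element of $A^2$ between zero-momentum gluons are scaleless. The bare Wilson coefficient is therefore found by expanding the Green function to second order in a constant gluon field and replacing
\begin{equation}\label{avg}
A^A_\mu A^B_\nu\ \to\ \frac{\delta^{AB}\delta_{\mu\nu}}{d\,(N_C^2-1)}\,A^2 .
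\end{equation}
The operator $\bar c c$ does not contribute, because a zero-momentum antighost decouples. Until we renormalize, $\chi$ is bare and has $d$ in place of 4 in its denominator.

Only the colour trace is needed in \eqref{avg}, so the field can be taken along one colour direction at a time. It then has no field strength. As is familiar from thermal field theory~\cite{GPY}, it shifts the momentum $\ell$ in every covariant derivative by $\beta_\mu=gA^A_\mu T^A$, where $T^A$ is the colour generator of the line. The gauge condition $\partial\cdot A=0$ is not shifted. With $P$ the projector transverse to $\ell$, the rules are:
\begin{itemize}
\item the ghost propagator is $1/[\ell\cdot(\ell+\beta)]$;
\item the gluon propagator is the inverse of $(\ell+\beta)^2P_{\mu\nu}-(P\beta)_\mu(P\beta)_\nu$ on the space transverse to $\ell$;
\item the three-gluon vertex depends on the shifted momenta, and the ghost-gluon vertex is unchanged.
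\end{itemize}

For two lines $e,f$, the replacement \eqref{avg} gives $\beta_{e\mu}\beta_{f\nu}\to\chi\,\delta_{\mu\nu}\,T_e\cdot T_f/N_C$. Expanding a propagator and averaging its own second-order term multiplies it by
\begin{equation}\label{line}
1-\lambda\,\frac{\ell\cdot\beta}{\ell^2}+\kappa\,\frac{\chi}{\ell^2},
\qquad
(\lambda,\kappa)=\begin{cases}(1,\,1)&\text{ghost},\\ (2,\,1+2\eps)&\text{gluon}.\end{cases}
\end{equation}
For the gluon, $\kappa=-d+4+1$. The three terms come from $\beta^2$, $(2\ell\cdot\beta)^2$ and $(P\beta)(P\beta)$.

We use the momenta $\ell_1=\ell+q$, $\ell_2=\ell+k$, $\ell_3=\ell$, with projectors $P_i$ and shifts $\beta_i$. The shifts of $q,k,p$ are $\beta_1-\beta_3$, $\beta_2-\beta_3$ and $\beta_1-\beta_2$. All six lines are adjoint, so each has $T^2=N_C$. This fixes
\begin{equation}\label{cov}
\beta_{i\mu}\beta_{j\nu}\ \to\ \tfrac12(1+\delta_{ij})\,\chi\,\delta_{\mu\nu}.
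\end{equation}
Our notation is
\begin{gather}
(a,b,c)=(q^2,k^2,p^2),\qquad (x,y,z)=(\ell_1^2,\ell_2^2,\ell_3^2),\nonumber\\
\sigma=a+b-c,\quad \tau_a=a+c-b,\quad \tau_b=b+c-a,\quad \rho=a+b-2c,\\
\int\equiv(\mu^2e^{\gamma_E})^\eps\int\frac{d^d\ell}{\pi^{d/2}},\qquad
L_a=\frac1\eps+1+\ln\frac{\mu^2}{a},\nonumber
\end{gather}
and likewise for $L_b$ and $L_c$. Terms of order $\eps$ are dropped after integration.

\subsection{The propagators at one loop}

At first order in $\beta$, the full propagators keep the form \eqref{line}. The coefficient $\lambda$ becomes the dressing function times the vertex with one zero-momentum gluon. In the notation of~\cite{CR} for these vertices, $\lambda_{\rm gh}=F\,\tilde\Gamma_{\rm g}$ and $\lambda_{\rm gl}=G\,(2T_1-T_2)$, where $F$ and $G$ are the ghost and gluon dressing functions. The one-loop Landau-gauge $\msbar$ values, with $\mu$ equal to the momentum, are~\cite{DOT,CR}
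\begin{align}
F&=1+hN_C, & G&=1+h\left(\tfrac{97}{36}N_C-\tfrac{10}{9}N_f\right),\nonumber\\
\tilde\Gamma_{\rm g}&=1+\tfrac34hN_C, & T_1-\tfrac12T_2&=1+h\left(-\tfrac{11}{72}N_C+\tfrac49N_f\right).\label{known}
\end{align}
Taylor's theorem gives $g_0A_0=gA/\widetilde Z_3$, with $\widetilde Z_3=1+3hN_C/(4\eps)$. The bare coefficients are thus
\begin{equation}\label{lam}
\lambda_{\rm gh}(a)=1+hN_C\left(\tfrac34L_a+1\right),\qquad
\tfrac12\lambda_{\rm gl}(c)=1+hN_C\left(\tfrac34L_c+\tfrac{43}{24}\right)-\tfrac23hN_f .
\end{equation}
The operator renormalizes as~\cite{GraceyA2,DVS}
\begin{equation}\label{ZA2}
g_0^2A_0^2=\widetilde Z_3^{-1}\,g^2\,[A^2]_{\msbar}.
\end{equation}

The second-order rules can be tested on the ghost propagator. The one-loop term of $F$ is $(hN_C/a)\int(qP_1q)(1+\chi W_F)/(xz)$. Applying \eqref{line} and \eqref{cov} to the two internal and two external propagators gives
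\begin{align}
W_F&=\frac3a+\frac{1+2\eps}{x}+\frac1z+\frac{\ell_1\cdot\ell_3}{xz}+\frac{2q\cdot\ell_1}{ax}-\frac{q\cdot\ell_3}{az}\nonumber\\
&=\frac{9}{2a}+\frac{5+4\eps}{2x}+\frac2z-\frac{a}{2xz}-\frac{z}{ax}-\frac{x}{2az}.
\end{align}
Integrating the six terms in order,
\begin{align}
\int\frac{(qP_1q)\,W_F}{xz}&=\left(\tfrac32-\eps\right)\left[\tfrac94(L_a+1)-\left(\tfrac54L_a+1\right)+2+\tfrac14L_a-0-\tfrac14(L_a+1)\right]\nonumber\\
&=\tfrac32L_a+\tfrac72 .
\end{align}
The ghost field renormalization and \eqref{ZA2} remove the pole. The condensate term of $F$ is then
\[
\frac{\chi}{q^2}\left[1+hN_C\left(5+\tfrac32\ln\frac{\mu^2}{q^2}\right)\right].
\]
For $N_C=3$ this is the one-loop result in Eq.~(9) of~\cite{CM}, including its constant.

\section{The one-loop OPE for the ghost-gluon vertex}

\subsection{The integrand}

$H_1$ is the three-point function divided by the three full propagators, each with its own OPE. The division removes exactly the terms in which both soft gluons attach to the same external leg. With the tree-level vertex, what remains is $\chi\,s_{\rm leg}$, where
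\begin{equation}\label{leg}
s_{\rm leg}=\frac{\sigma\,\lambda_{\rm gh}(a)\lambda_{\rm gh}(b)}{4ab}+\frac{\tau_a\,\lambda_{\rm gh}(a)\lambda_{\rm gl}(c)}{4ac}+\frac{\tau_b\,\lambda_{\rm gh}(b)\lambda_{\rm gl}(c)}{4bc}.
\end{equation}
At $h=0$ this is \eqref{s0}.

There are two one-loop vertex graphs. In graph $A$, lines 1 and 2 are ghosts and line 3 is a gluon. In graph $B$, lines 1 and 2 are gluons and line 3 is a ghost. Without the soft field they change $q_\mu$ into
\begin{equation}\label{loop}
q_\mu+\frac{hN_C}{2}\int\frac{(qP_3k)\,\ell_{1\mu}+\gamma_\mu(\ell_1,\ell_2)}{xyz},
\end{equation}
where
\begin{gather}
\gamma_\mu(r_1,r_2)=u\cdot v\,(r_1+r_2)_\mu+u\cdot(r_1-2r_2)\,v_\mu+v\cdot(r_2-2r_1)\,u_\mu,\\
u=P_1q=q-\xi\ell_1,\quad v=P_2k=k-\eta\ell_2,\quad
\xi=\frac{x+a-z}{2x},\quad\eta=\frac{y+b-z}{2y}.\nonumber
\end{gather}

To extract $H_1$ we contract with $n_\mu/n^2$, where $n$ is the part of $q$ transverse to $p$. This sends $q,k\to1$, $\ell_{1,2}\to\zeta$ and $\ell_3\to\zeta-1$, with
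\begin{equation}\label{zeta}
\zeta=\frac{\ell_1\cdot n}{n^2}=\frac{\tau_bx+\tau_ay-2cz+c\sigma}{\Delta},\qquad\Delta=4ab-\sigma^2 .
\end{equation}
The two numerators in \eqref{loop} become
\begin{align}
\cN_A&=\frac\zeta4\left[\rho+x+y-z-\frac{(x-a)(y-b)}{z}\right],\label{NA}\\
\cN_B&=\zeta\left[\sigma-\xi\eta\,(x+y-c)\right]+2c-\xi\,(x+c-y)-\eta\,(y+c-x).\label{NB}
\end{align}

Now include the soft field. At first order, the six propagators of either graph give the factor
\begin{equation}
-\sum_i\beta_i\cdot\left(\frac{\lambda_i\ell_i}{\ell_i^2}+e_i\right),\qquad
e_1=\frac qa+\frac{2p}c,\quad e_2=\frac kb-\frac{2p}c,\quad e_3=-e_1-e_2 .
\end{equation}
By \eqref{cov}, at second order they give $\chi W$, with
\begin{equation}\label{W}
W=s_0+\sum_i\frac{\kappa_i}{\ell_i^2}+\frac12\sum_{i<j}\lambda_i\lambda_j\frac{\ell_i\cdot\ell_j}{\ell_i^2\ell_j^2}+\frac12\sum_i\lambda_i\frac{\ell_i\cdot e_i}{\ell_i^2}.
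\end{equation}
The term $s_0$ is accounted for by the overall factor $H_1^{\rm pert}$ in \eqref{ope}.

Let a star denote the exchange $q\leftrightarrow k$, that is, $a\leftrightarrow b$ and $x\leftrightarrow y$. Both numerators are invariant under it. Writing the scalar products in terms of $x,y,z$ gives $4(W-s_0)=w+w^*$, where for the two graphs
\begin{align}
w_A&=\frac3a+\frac2c+\frac{10}x+\frac{6+4\eps}z-\frac{c}{2xy}-\frac{2a}{xz}-\frac{z}{ax}-\frac{2y}{bz}-\frac{2y}{cx},\label{wA}\\
w_B&=\frac3a+\frac4c+\frac{16+8\eps}x+\frac5z-\frac{2c}{xy}-\frac{2a}{xz}-\frac{2z}{ax}-\frac{y}{bz}-\frac{4y}{cx}.\label{wB}
\end{align}

One contribution remains. The three-gluon vertex is linear in the momenta, so it shifts by $\gamma_\mu(\beta_1,\beta_2)$. This represents a four-gluon vertex with one soft leg. Its product with the first-order factor averages to $-\chi\,\gamma_\mu(R_1,R_2)$, where
\[
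R_1=\frac{2\ell_1}x+\frac{\ell_2}y+\frac{\ell_3}{2z}+\frac{e_1}2,\qquad R_2=R_1^* .
\]
We use $u\cdot\ell_2=-u\cdot p$, $u\cdot\ell_3=-u\cdot q$ and $u\cdot v=u\cdot q+(\eta-1)\,u\cdot p$. The projection of $\gamma_\mu(R_1,R_2)$ is then $(f+f^*)/4$, with
\begin{equation}\label{f}
f=\frac2b\,f_1+\left(\frac{12}c+\frac4b\right)f_2+\left(\frac2a-\frac4b\right)f_3+12f_4+2f_5 .
\end{equation}
Here
\begin{gather}
f_1=u\cdot v,\quad f_2=(1-\eta\zeta)\,u\cdot p,\quad f_3=(1-\eta\zeta)\,u\cdot q,\quad f_4=\frac ty,\quad f_5=\frac{(1-\eta)\,t}{z},\nonumber\\
t=\zeta\,u\cdot q+(1-\zeta)\,u\cdot p,\qquad u\cdot q=a-\xi^2x,\qquad 2\,u\cdot p=\tau_a-\xi\,(x+c-y).
\end{gather}

Define the linear functionals
\begin{equation}
\cA[w]=4\int\frac{\cN_A\,w}{xyz},\qquad \cB[w]=4\int\frac{\cN_B\,w}{xyz},\qquad {\cal C}[f]=4\int\frac{f}{xyz}.
\end{equation}
Then $H_1^{\rm pert}=1+\tfrac18hN_C(\cA[1]+\cB[1])$, and the bare form of the square bracket in \eqref{ope} is
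\begin{equation}\label{master}
s_{\rm leg}+\frac{hN_C}{32}\,(T+T^*),\qquad T=\cA[w_A]+\cB[w_B]-{\cal C}[f].
\end{equation}

\subsection{The basic integrals}

Every term of $T$ is a multiple of $J_{ijl}=\int x^{-i}y^{-j}z^{-l}$ or of $Z_{ijl}=\int\zeta\,x^{-i}y^{-j}z^{-l}$. These vanish if two indices are non-positive. If one index is non-positive, Feynman parameters give, with $\omega=i+l-m-d/2$,
\begin{equation}\label{bub}
J_{i,-m,l}=(\mu^2e^{\gamma_E})^\eps\sum_{r+s\le m}\frac{m!\;\Gamma(\omega+r+s)\,\Gamma(i-\omega-r)\,\Gamma(l-\omega-s)}{r!\,s!\,(m-r-s)!\;\Gamma(i)\,\Gamma(l)\,\Gamma(d/2-\omega)}\,\frac{b^rc^s}{a^{\omega+r+s}} .
\end{equation}
For example, $J_{101}=L_a+1$, $J_{201}=(1-L_a)/a$, $J_{202}=-2L_a/a^2$, $J_{301}=-1/a^2$ and $J_{302}=-(2L_a+3)/a^3$.

For positive indices we use the triangle rule~\cite{IBP},
\[
(d-2i-j-l)J_{ijl}=j\,(J_{i-1,j+1,l}-cJ_{i,j+1,l})+l\,(J_{i-1,j,l+1}-aJ_{i,j,l+1}),
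\]
and its two permutations. Put $M_1=L_a+L_c-L_b$, $M_2=L_b+L_c-L_a$ and $M_3=L_a+L_b-L_c$. Solving the three relations at $(ijl)=(111)$, $(211)$ and $(221)$ in turn gives
\begin{align}
J_{211}&=\frac{1-M_1}{ac},\qquad J_{311}=-\frac{\tau_aM_1+2(a+c)}{2a^2c^2},\qquad J_{221}=\frac1{abc}-\frac{M_1}{ac^2}-\frac{M_2}{bc^2},\nonumber\\
J_{222}&=\frac{2(ab+ac+bc)}{a^2b^2c^2}-\frac{M_1+1}{a^2c^2}-\frac{M_2+1}{b^2c^2}-\frac{M_3+1}{a^2b^2},\label{tri}\\
J_{321}&=\frac{b^2+c^2-a^2+2ac-6ab-4bc}{2a^2bc^3}-\frac{(2a+c-b)M_1}{a^2c^3}-\frac{M_2}{bc^3}.\nonumber
\end{align}
The other cases follow by permuting the lines.

The integral $\Phi=J_{111}$ is the usual finite triangle function. In terms of the angles $\theta_i$ of the triangle formed by $q,k,p$, it equals $2\Delta^{-1/2}\sum_i{\rm Cl}_2(2\theta_i)$. We define
\begin{equation}\label{phi}
\phi_c=\frac1\Delta\left[c\,\sigma\,\Phi-\tau_a\ln\frac ac-\tau_b\ln\frac bc\right],
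\end{equation}
and $\phi_a,\phi_b$ by permuting $a,b,c$. They satisfy $\phi_a+\phi_b+\phi_c=\Phi$. Inserting \eqref{zeta} gives $Z_{111}=\phi_c$ and $Z_{211}=\phi_a/a$.

Displacing $q$, $k$ or $\ell$ along $n$ gives, respectively,
\begin{gather}
i\,Z_{i+1,j,l}=-\partial_aJ_{ijl},\qquad j\,Z_{i,j+1,l}=-\partial_bJ_{ijl},\nonumber\\
i\,Z_{i+1,j,l}+j\,Z_{i,j+1,l}=l\,(J-Z)_{i,j,l+1}.\label{Zrel}
\end{gather}
In particular $\phi_a=-a\,\partial_a\Phi$, so the $\phi$'s are regular at non-zero collinear momenta. These relations determine all remaining $Z$'s. One has $Z_{ij0}=0$, and the cases needed with positive indices are, up to the star,
\begin{align}
Z_{112}&=\frac{1-M_3}{ab}-\frac{\phi_a}a-\frac{\phi_b}b,\qquad Z_{221}=\frac1{abc},\qquad Z_{311}=-\frac{M_1}{2a^2c},\qquad Z_{212}=-\frac{M_3}{a^2b},\nonumber\\
Z_{113}&=\frac{cM_3-2(a+b)}{2a^2b^2},\qquad Z_{321}=\frac{\tau_a-bM_1}{2a^2bc^2},\qquad Z_{222}=\frac{\sigma-cM_3}{a^2b^2c},\nonumber\\
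Z_{312}&=-\frac{2bM_1+2cM_3+\tau_b}{2a^3bc},\qquad Z_{213}=\frac{(a-2\sigma)M_3-\sigma-2a-4b}{2a^3b^2},\label{Ztab}\\
Z_{331}&=-\frac{M_1}{2a^2c^3}-\frac{M_2}{2b^2c^3}-\frac{3a^2+3b^2-c^2-4ab-2ac-2bc}{4a^2b^2c^3},\nonumber\\
Z_{322}&=-\frac{M_1}{a^3c^2}-\frac{M_3}{a^3b^2}-\frac{3b^2+3c^2-a^2-4bc-2ab-2ac}{2a^3b^2c^2}.\nonumber
\end{align}

\subsection{The three contributions}

We now evaluate each monomial in \eqref{wA}, \eqref{wB} and \eqref{f}. For instance, \eqref{NA} gives
\[
\cA[1]=\rho Z_{111}+Z_{011}+Z_{101}-Z_{110}-Z_{002}+bZ_{012}+aZ_{102}-abZ_{112},
\]
and a monomial weight only shifts the indices. For graph $A$,
\begin{align*}
\cA[1]&=b\phi_a+a\phi_b+\rho\phi_c+\tfrac12(L_a+L_b)-L_c,\\
\cA[1/x]&=\frac{(a-2c)\phi_a+2}{a}-\phi_b+\phi_c,\\
\cA[1/z]&=\rho\left(\frac1{ab}-\frac{\phi_a}a-\frac{\phi_b}b\right)-\phi_c-\frac{(2\rho+c)M_3}{2ab}-\frac{L_a}{2a}-\frac{L_b}{2b},\\
\cA[1/xy]&=\frac{2\phi_a}a+\frac{2\phi_b}b-\frac2{ab},\\
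\cA[1/xz]&=-\frac{2\phi_a}a-\frac{\phi_b}b+\frac{3(c-a)M_3-3bL_a+\sigma+2a}{2a^2b},\\
\cA[z/x]&=b(\phi_c-\phi_a)+\tfrac12(L_c-L_a)+1,\\
\cA[y/z]&=\frac12-\frac{3\sigma L_a}{2a},\qquad\qquad \cA[y/x]=1+\frac\sigma a .
\end{align*}
For graph $B$,
\begin{align*}
\cB[1]&=-2\rho\Phi+(c-b)\phi_a+(c-a)\phi_b+3\sigma\phi_c+5L_c-\tfrac52(L_a+L_b)+6,\\
\cB[1/x]&=\frac{3\sigma\phi_a}a-\phi_b-\phi_c+\frac{L_b-L_c}{2a}+\frac{3\sigma M_1}{ac}-\frac{6L_c}c+\frac{5\tau_a}{2ac},\\
\cB[1/z]&=4\Phi+2\phi_c-2\sigma\left(\frac{\phi_a}a+\frac{\phi_b}b\right),\\
\cB[1/xy]&=-\frac{\phi_a}a-\frac{\phi_b}b-\frac{3\tau_aM_1}{ac^2}-\frac{3\tau_bM_2}{bc^2}+\frac{4c(a+b)+\tau_a\tau_b}{4abc^2},\\
\cB[1/xz]&=\frac{3\phi_a}a+\frac{2\phi_b}b+\frac{3(L_c-L_b)}{2a^2}-\frac{3\tau_aM_1}{a^2c}+\frac{b(b-c)+a(5b+2c-6a)}{2a^2bc},\\
\cB[z/x]&=-\frac{3\tau_aL_c}c+\frac{7(c+\tau_b)}{2c},\\
\cB[y/z]&=2c\Phi+\Big(b-c-\frac{2bc}a\Big)\phi_a+(a-c)\phi_b+\sigma\phi_c+\frac{5L_a-3L_b-2L_c}2+\frac{4a-b+3c}a,\\
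\cB[y/x]&=2b\Phi+\frac{b(c-a)}a\phi_a-b\phi_c-\frac{3\tau_aL_a}a+3(L_a-L_c)+\frac{3b(L_c-L_b)+5a-4b+2c}{2a}.
\end{align*}
For the shifted three-gluon vertex,
\begin{align*}
{\cal C}[f_1]&=\tfrac12(3a+3b-c)\Phi+\frac{(a-b)(L_a-L_b)}c-2,\\
{\cal C}[f_2]&=\tfrac12\left[(2a+3c-5b)\phi_a+(a+c-2b)\phi_b+(a+c-3b)\phi_c\right]+\tfrac14(3L_a-7L_b+4L_c)+2,\\
{\cal C}[f_3]&=a\left(\tfrac52\phi_a+\phi_b+\phi_c\right)+\tfrac34(L_c-L_b)+\frac{a(L_a-L_b)+\tau_a}c,\\
{\cal C}[f_4]&=\frac{(a+3b-c)\phi_b}b+\frac{2(L_b-L_a)}c+\frac{L_a-L_c}b,\\
{\cal C}[f_5]&=\frac{(a-2b)\phi_a}a+\phi_c+\frac{L_b-L_a}c+\frac{\tau_b}{ac}.
\end{align*}

The explicit factors of $\eps$ in the weights leave finite terms: $\eps\cA[1/z]=-3\sigma/(2ab)$ and $\eps\cB[1/x]=-3\tau_a/(ac)$. Only $T+T^*$ is needed, so we write $X\simeq Y$ when $X+X^*=Y+Y^*$. Summing the entries with their weights,
\begin{align}
\cA[w_A]\simeq{}&\Big(-5+\frac{2c-6b}a+\frac{4b}c\Big)\phi_a+\Big(3+\frac{2b-6c}a+\frac{4a}c\Big)\phi_c\nonumber\\
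&+\Big(-\frac7a-\frac9{2b}+\frac2c+\frac{9c}{ab}\Big)L_a+\Big(\frac{11}{2a}-\frac2c-\frac{6c}{ab}\Big)L_c\nonumber\\
&+\frac{16}a-\frac4c-\frac{4c}{ab}-\frac{2b}{ac},\label{sumA}\\[4pt]
\cB[w_B]\simeq{}&\Big(70+\frac{10b-8c}a+\frac{14c-6a}b-\frac{24a+28b}c\Big)\phi_a+\Big(20+\frac{2b+2c}a+\frac{4a}c\Big)\phi_c\nonumber\\
&+\Big(-\frac{24}a+\frac{31}b-\frac{20}c+\frac{18b}{ac}-\frac{24a}{bc}\Big)L_a+\Big(-\frac{19}a+\frac8c+\frac{18b}{ac}\Big)L_c\nonumber\\
&+\frac8a+\frac{31}c-\frac{7c}{2ab}-\frac{9b}{ac},\label{sumB}\\[4pt]
{\cal C}[f]\simeq{}&\Big(61+\frac{9b-11c}a+\frac{5c-3a}b-\frac{24b}c\Big)\phi_a+\Big(7+\frac{b+c}a-\frac{12a}c\Big)\phi_c\nonumber\\
&+\Big(-\frac4a+\frac{27}{2b}-\frac{12}c+\frac{2b}{ac}-\frac{2a}{bc}\Big)L_a+\Big(\frac{12}c-\frac{19}{2a}\Big)L_c\nonumber\\
&+\frac4a+\frac{28}c-\frac{4b}{ac}.\label{sumC}
\end{align}

\subsection{The renormalized coefficient}

Inserting \eqref{lam} into \eqref{leg} gives $s_{\rm leg}=s_0+hN_fs_f+\frac1{32}hN_C(U+U^*)$, with $s_f$ as in \eqref{res1} below and
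\begin{equation}
U=\frac{\sigma}{ab}\,(6L_a+8)+\frac{\tau_a}{ac}\left(12L_a+12L_c+\frac{134}3\right).
\end{equation}
The pole of $U+U^*$ is $48s_0/\eps$. By \eqref{sumA}--\eqref{sumC}, the pole of $T+T^*$ is
\[
-\frac1\eps\left(\frac{6\sigma}{ab}+\frac{12\tau_a}{ac}+\frac{12\tau_b}{bc}\right)=-\frac{24s_0}{\eps}.
\]
The pole of \eqref{master} is therefore $3hN_Cs_0/(4\eps)$. The operator renormalization \eqref{ZA2} cancels it for all $a,b,c$.

We may now set $d=4$ in $\chi$ and drop $1/\eps$ from the $L$'s. Substituting $L_a=L_c+\ln(c/a)$ in $T+U$ gives the main result:
\begin{equation}\label{res1}
\boxed{\;s_1=\frac34\,s_0\ln\frac{\mu^2}{c}+\frac{r(a,b,c)+r(b,a,c)}{32},\qquad s_f=-\frac13\left(\frac{\tau_a}{ac}+\frac{\tau_b}{bc}\right),\;}
\end{equation}
where $(a,b,c)=(q^2,k^2,p^2)$ and
\begin{align}
r(a,b,c)={}&\Big(4+\frac{5(c-b)}a+\frac{9c-3a}b-\frac{24a}c\Big)\phi_a+\Big(16+\frac{3b-5c}a+\frac{20a}c\Big)\phi_c\nonumber\\
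&+\frac{6ab+19ac-9bc-22a^2+4b^2+3c^2}{abc}\,\ln\frac ca\nonumber\\
&+\frac{334ab+592bc-382b^2-111c^2}{6abc}.\label{res2}
\end{align}

Besides the cancellation of the pole, two checks can be read off the formulae. Both use the limit $c\to0$ at $a=b$,
\[
a\phi_c\to1,\qquad a\phi_a=a\phi_b\to\tfrac12\left[1+\ln(a/c)\right],
\]
and its permutations. First, $\cA[1]$ and $\cB[1]$ both tend to 3, so $H_1^{\rm pert}$ reproduces $\tilde\Gamma_{\rm g}$ in \eqref{known}. Second, individual terms of \eqref{sumA}--\eqref{sumC} grow as $1/c$ in this limit, and as $1/a$ when $a\to0$ at $b=c$. Power counting forbids such growth. Once the starred terms are added, it cancels in each of the three sums separately, in both the logarithmic and the rational parts.

\section{The transverse form factor in particular kinematics}

\subsection{The resummation of logarithms}

$H_1$ does not depend on $\mu$. By \eqref{ZA2}, which holds to all orders, neither does the product $\chi(\mu)F^{\rm pert}(Q^2;\mu)$. If $Q$ is of the order of the three momenta, it follows that
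\begin{equation}
\frac{H_1}{H_1^{\rm pert}}-1=\chi(\mu)\,\frac{F^{\rm pert}(Q^2;\mu)}{F^{\rm pert}(Q^2;Q)}\,\Big[s_0+h\,(N_Cs_1+N_fs_f)+O(h^2)\Big]_{\mu=Q}+\dots
\end{equation}
With the known two-loop running of $F^{\rm pert}$ and $\alpha_s$, this sums all leading and next-to-leading logarithms of $Q/\mu$.

\subsection{The symmetric and orthogonal configurations}

Two of the configurations simulated in~\cite{CMM} and analysed in~\cite{BDLPR,RQ} are non-exceptional. For these we set $\mu=Q$ and write the square bracket of \eqref{ope} as $s_0K$.

At the symmetric point $a=b=c=Q^2$, each $Q^2\phi$ equals $I/3$, where $I=2\sqrt3\,{\rm Cl}_2(2\pi/3)=2.3439\ldots$ Then $Q^2r=20I/3+433/6$, and
\begin{equation}
s_0=\frac5{4Q^2},\qquad K_{\rm sym}=1+h\left[N_C\left(\frac{433}{120}+\frac I3\right)-\frac8{15}N_f\right].
\end{equation}

In the orthogonal configuration, $a=c=Q^2$ and $b=2Q^2$. Here $Q^2\phi_b=\ln2$ and $Q^2\phi_a=Q^2\phi_c={\sf G}-\frac12\ln2$, where ${\sf G}$ is Catalan's constant. This gives
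\begin{equation}
s_0=\frac3{4Q^2},\qquad K_\perp=1+h\left[N_C\left(\frac{245}{72}+\frac{35}{12}\,{\sf G}-\frac73\ln2\right)-\frac49N_f\right].
\end{equation}

For SU(3) these can be compared with the corresponding factors for $F/F^{\rm pert}$ and $G/G^{\rm pert}$ from~\cite{CM}:
\begin{center}
\begin{tabular}{lcc}
\hline
 & tree level, in units of $\chi/Q^2$ & coefficient of $\alpha_s/\pi$ in $K$\\
\hline
$H_1$, symmetric & $5/4$ & $3.29-0.133N_f$\\
$H_1$, orthogonal & $3/4$ & $3.34-0.111N_f$\\
$F$~\cite{CM} & $1$ & $3$\\
$G$~\cite{CM} & $1$ & $197/32-N_f/3$\\
\hline
\end{tabular}
\end{center}
For $\alpha_s=0.2$ and $N_f=0$, the power correction to the vertex grows by 21\%. The increase is nearly the same in the two configurations, and close to that of the ghost propagator. The ratios of these three power corrections are thus almost unchanged at one loop. The gluon propagator receives a relative correction nearly twice as large.

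The table also determines the power correction to the coupling $\alpha_{\rm sym}=\alpha_s\,G\,F^2H_1^2$, defined by the transverse vertex at the symmetric point. For SU(3),
\begin{equation}
\frac{\alpha_{\rm sym}}{\alpha_{\rm sym}^{\rm pert}}=1+\frac{\chi(Q)}{Q^2}\left[\frac{11}2+\frac{\alpha_s(Q)}\pi\left(\frac{1211}{64}+\frac58I-\frac23N_f\right)+O(\alpha_s^2)\right]+\dots
\end{equation}

\subsection{The approach to Taylor kinematics}

Let $\Lambda_{\rm QCD}^2\ll k^2\ll q^2$, at a fixed angle with $q\cdot k\ne0$. Put $c=a(1+\delta)$ and $l=\ln(a/b)$. Up to terms of order $(b/a)\,l$,
\[
a\phi_b=1-\frac\delta2,\qquad
a\phi_a=\frac{l+1}2-\delta\left(\frac l3+\frac1{18}\right),\qquad
a\phi_c=\frac{l+1}2-\delta\left(\frac l6-\frac1{18}\right).
\]
The terms of order $1/b$ in \eqref{res1} cancel. Those of order $\delta/b$ give $s_0\to-q\cdot k/(2q^2k^2)$ and
\begin{equation}
K\to1+h\left[N_C\left(\frac34\ln\frac{\mu^2}{q^2}-\frac1{12}\ln\frac{q^2}{k^2}+\frac{281}{72}\right)-\frac43N_f\right].
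\end{equation}
The leading angular dependence of the tree-level coefficient survives. Its size acquires a logarithm of $q^2/k^2$ that the running of $g^2\VA$ does not determine.

The expansion does not extend to $k\lesssim\Lambda_{\rm QCD}$, where Taylor's theorem applies, nor to vanishing gluon momentum. When one leg is soft, the OPE involves correlators of local operators with the soft field, in addition to vacuum condensates~\cite{CS}. We make no claim about those configurations.

\section{Conclusions}

We have computed the one-loop Wilson coefficient of $\VA$ in the transverse ghost-gluon form factor for arbitrary non-exceptional momenta. Treating the soft gluons as a momentum shift reduces the calculation to the two usual triangle graphs, multiplied by scalar weights, and one contact term. The same rules reproduce the known one-loop coefficient of the ghost propagator, and the pole of the vertex result matches the anomalous dimension of $g^2A^2$ at all momenta.

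In the symmetric and orthogonal configurations the correction is positive and of the order of 20\% for $\alpha_s\simeq0.2$. Lattice data for the vertex and the propagators can now be analysed with one $\msbar$ condensate at next-to-leading order. The SU(3) simulations at non-zero gluon momentum planned in~\cite{Brito} would allow such a test.

\end{document}
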